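\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\nest}{\mathcal N}
\newcommand{\food}{\mathcal F}
\newcommand{\Pn}{\mathbb P_n}
\newcommand{\En}{\mathbb E_n}
\newcommand{\cond}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The geodesic ants process on series-parallel graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geodesic ants process of Kious, Mailler and Schapira, ants walk one after the other from a nest to a source of food, and each of them reinforces a shortest path among the edges it has seen. These authors conjectured that the normalised edge-weights converge and that the limit is carried by the shortest paths of the graph. They left the case of series-parallel graphs open, and we settle it. On every series-parallel graph, and however ties are broken, the ants find shortest paths, at a polynomial speed with an optimal exponent. Convergence of the weights depends on how ties are broken: it always holds if ants prefer the edges they crossed first, and it can fail if they choose uniformly. The proofs build on the block-by-block analysis that Mailler and Varin developed for the two-nest loop-erased process.
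\end{abstract}

\section{Introduction}

Can a colony of ants learn a shortest route to its food using nothing but pheromones? Kious, Mailler and Schapira~\cite{KMS1} turned this question into a problem on reinforced random walks. In their model, each ant performs a weighted random walk from the nest to the food, and then reinforces a simple path contained in its trace. They proposed two choices for this path: the loop-erasure of the walk, and a shortest path in the trace. For the first choice, they proved that the ants find the shortest paths of every series-parallel graph. For the second, they treated one graph with five edges, the lozenge. They singled out the analysis of the geodesic process and its variants on series-parallel graphs as a challenging open problem~\cite[Section~1.3]{KMS1}.

The purpose of this paper is to solve that problem. Our starting point is the work of Mailler and Varin~\cite{MV} on loop-erased ants with two nests. They observe that a series-parallel piece of the graph, watched only when it is reinforced, evolves autonomously, whichever end the ants enter from. In the long run it can thus be replaced by a path. Geodesic ants do not have this autonomy. We show that they satisfy a one-sided version of it in rarely used pieces, and that this is enough.

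\subsection{The geodesic ants process}

Let $G=(V,E)$ be a finite connected graph, possibly with multiple edges, with two marked vertices $\nest$ and $\food$. A \emph{geodesic} is a shortest path from $\nest$ to $\food$ in $G$. All edges start with weight $W_e(0)=1$. Given the first $n$ steps:
\begin{itemize}
\item[(a)] The $(n+1)$-th ant performs a random walk from $\nest$, stopped at its first visit to $\food$. At each step it picks an incident edge $e$ with probability proportional to $W_e(n)$. Its \emph{trace} is the set of edges it has used.
\item[(b)] It selects a path $\gamma_{n+1}$ of minimal length among the paths from $\nest$ to $\food$ in its trace.
\item[(c)] We set $W_e(n+1)=W_e(n)+\ind_{e\in\gamma_{n+1}}$ for all $e\in E$.
\end{itemize}
A \emph{tie-breaking rule} is any way of making the choice in (b). It may use the past, the trajectory of the ant, and additional randomness. Two rules are considered in~\cite{KMS1}. Under the \emph{uniform rule}, all shortest paths of the trace are equally likely. Under the \emph{first-edge rule}, $\gamma_{n+1}$ is built backwards from $\food$: among the edges that allow it to complete a shortest path of the trace, the ant always takes the one it used earliest.

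For the uniform rule, \cite[Conjecture~1.1(2)]{KMS1} asserts that $W_e(n)/n$ converges almost surely for all $e$, and that the limit is zero unless $e$ lies on a geodesic. For the first-edge rule, \cite[Section~1.3]{KMS1} predicts in addition that the limit is positive on every geodesic.

\subsection{Main results}

\begin{definition}
A \emph{series-parallel graph} has two terminals, a source and a sink. It is a single edge, or it is obtained from two series-parallel graphs by identifying the sink of one with the source of the other (series), or by identifying their sources and identifying their sinks (parallel). Its \emph{height} $h(G)$ is the distance between its terminals.
\end{definition}

From now on, $G$ is series-parallel with source $\nest$ and sink $\food$, and $L=h(G)$.

\begin{theorem}\label{thm:main}
For every tie-breaking rule, almost surely as $n\to\infty$,
\[\#\{k\le n\colon \gamma_k\text{ is not a geodesic of }G\}\le n^{\frac{L}{L+1}+o(1)}.\]
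In particular, $W_e(n)/n\to0$ for every edge $e$ that lies on no geodesic. If $G$ has a unique geodesic $\gamma$, then $W_e(n)/n\to\ind_{e\in\gamma}$ for all $e\in E$.
\end{theorem}

When there are several geodesics, it remains to see how the ants share them.

\begin{theorem}\label{thm:first}
Under the first-edge rule, almost surely, $W_e(n)/n$ converges to a limit $\chi_e$ for all $e\in E$, and $\chi_e>0$ if and only if $e$ lies on a geodesic.
\end{theorem}

\begin{theorem}\label{thm:uniform}
There is a series-parallel graph on which, under the uniform rule, the vector $(W_e(n)/n)_{e\in E}$ fails to converge with positive probability.
\end{theorem}

A few remarks are in order.
\begin{itemize}
\item On series-parallel graphs, the prediction for the first-edge rule is therefore true. For the uniform rule, the part of the conjecture about shortest paths is true, and the part about convergence is false.
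\item The exponent in Theorem~\ref{thm:main} is attained by two parallel paths of lengths $L$ and $L+1$ (see Section~\ref{sub:conclusion}).
\item In Theorem~\ref{thm:main} one cannot ask that all geodesics be used with positive frequency, by~\cite[Proposition~1.5]{KMS1}.
\end{itemize}

The next example shows the main difference with loop-erased ants.

\begin{example}\label{ex}
Join $\nest$ to a vertex $z$ by a path $\nest,x,z$ and by a path of length three, and add an edge from $z$ to $\food$. Suppose that an ant goes to $x$ and back, reaches $z$ by the long path, goes to $x$ and back again, and steps to $\food$. It reinforces the short path, although it never went through it. Whether a piece of the graph is reinforced thus depends on several excursions into it, and on how it compares with the rest of the trace.
\end{example}

\noindent{\bf Ideas of the proof:} For each block of the series-parallel decomposition, we follow the mean length of the paths reinforced in it so far. If a block is used much less than the block containing it, then the situation of Example~\ref{ex} is negligible. The ant makes a single excursion through the block, in one direction or the other. This excursion contains a path distributed according to the electric current, and competition with the rest of the trace can only favour shorter paths. This makes the mean length decrease. If instead the block takes a fair share of the traffic, it inherits the behaviour of the block containing it. Going down the decomposition, we find that each block eventually behaves like a path of some integer length. A comparison with P\'olya urns then shows that this length is the height of the block.

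For Theorem~\ref{thm:uniform}, we put three blocks of the same height in parallel and follow them by a long path. The time spent by an ant in these blocks is then roughly exponential, and it determines how many geodesics the ant sees in each of them. We tune the blocks so that their shares of the traffic keep oscillating.

\subsection{Discussion}

{\bf Earlier work:} As far as we know, the lozenge~\cite[Theorem~1.4]{KMS1} is the only graph for which the conjecture on geodesic ants has been proved in the literature. Loop-erased ants are better understood. Besides~\cite[Theorem~1.3]{KMS1} and~\cite{MV}, Armfield and Mailler~\cite{AM} recently showed that forward-loop-erased ants find shortest paths when the nest and the food are at distance two. Ants that reinforce their whole trace are studied in~\cite{KMS2}.

\medskip
\noindent{\bf Borrowed ideas:} The plan of Sections~\ref{sec:prelim} and~\ref{sec:main} comes from~\cite{MV}: reduce each block to its number of uses and an effective length, show that the direction of a crossing is irrelevant, bound the number of uses from below by a power of $n$, and discard unstable limits by comparison with urns. Measuring progress by effective conductances goes back to~\cite{KMS1}, and bounding Green's function by means of a heavy path to~\cite{KMS2}. The Cauchy--Schwarz inequality~\eqref{eq:CS} is familiar from the analysis of physarum dynamics~\cite{BMV}. In Section~\ref{sec:uniform} we use two classical devices: a saturating feedback added to a damped rotation creates an oscillation, and a stochastic approximation stays near an attractor with positive probability~\cite{Benaim}.

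\medskip
\noindent{\bf Open problems:} The graph of Theorem~\ref{thm:uniform} is very large. We do not know the smallest example, nor a criterion for convergence under the uniform rule. Our arguments rely on the series-parallel structure, and we make no claim about other graphs.

\section{Strategy and preliminary results}\label{sec:prelim}

This section contains estimates on a single ant. In Section~\ref{sec:main} we use them to prove first that every block has a limiting length, and then that this length is its height. We write $\Pn$ and $\En$ for conditioning on the first $n\geq1$ steps, and $\gamma=\gamma_{n+1}$. We often omit the argument $n$. The positive constants $c$ and $C$ depend only on $G$ and may change from line to line.

\subsection{Blocks and conductances}

Fix a recursive construction of $G$. The graphs that appear in it, from the single edges up to $G$, are the \emph{blocks}. Two blocks are either nested or edge-disjoint. A block $B\ne G$ has a \emph{parent} $B^+$, which is the series or parallel composition of its two \emph{children}. The vertices of $B$ other than its terminals are \emph{inner} vertices. All the edges at an inner vertex belong to $B$, and $\nest$ and $\food$ are never inner vertices.

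Orient each edge from its source to its sink. By induction, this orientation is acyclic, and every simple path from $\nest$ to $\food$ follows it. Such a path either uses no edge of $B$, or \emph{crosses} $B$: its edges in $B$ form a simple path between the terminals, which we call a \emph{crossing}. Replacing this crossing by another one yields a simple path again. We set
\[N_B(n)=1+\#\{k\le n\colon\gamma_k\text{ crosses }B\},\qquad p_B(n)=\Pn(\gamma\text{ crosses }B).\]
Thus $N_e=W_e$ and $N_G=n+1$. Let $\cond_B$ be the effective conductance between the terminals of $B$ alone, with weights $W_e(n)$. Conductances add in parallel and their inverses add in series (see~\cite[Chapter~2]{LP} for the facts on networks used below). We attach two lengths to $B$:
\[m_B=\frac1{N_B}\sum_{e\in B}W_e,\qquad r_B=\frac{N_B}{\cond_B}.\]
The first is essentially the mean length of the crossings reinforced so far. If $B$ is a path, both equal its length. In general both lie in $[c,C]$, because all weights in $B$ are at most $N_B$, and some crossing has all its weights at least $cN_B$.

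For blocks $B\subseteq A$, let $i^A_B$ be the current through $B$ when a unit current flows through $A$. We have
\begin{equation}\label{eq:current}
i^A_B=\prod_Q\frac{\cond_Q}{\cond_{Q^+}}=\frac{N_B}{N_A}\prod_Q\frac{r_{Q^+}}{r_Q},
\end{equation}
where $Q$ runs over the blocks such that $B\subseteq Q\subsetneq A$ and $Q^+$ is parallel. (If $Q^+$ is a series block, then $N_Q=N_{Q^+}$.) The energy of this current is $1/\cond_A$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
\mu_A:=\sum_{e\in A}i^A_e\le\Big(\sum_{e\in A}W_e\Big)^{1/2}\Big(\sum_{e\in A}\frac{(i_e^A)^2}{W_e}\Big)^{1/2}=\sqrt{m_Ar_A}\le\frac{m_A+r_A}2.
\end{equation}

\subsection{Hitting estimates and comparison with P\'olya urns}

The ant \emph{enters} $B$ each time it steps from a terminal of $B$ along an edge of $B$. Its trace \emph{meets} $B$, that is, contains an edge of $B$, if and only if it enters $B$ at least once.

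\begin{lemma}\label{lem:hit}
{\bf (i)} For every block $B$, we have $cN_B/n\le p_B\le\Pn(\text{the trace meets }B)\le CN_B/n$.

{\bf (ii)} Assume that $B^+$ is parallel, and that the block $A$ is equal to $B$ or edge-disjoint from $B$. The $\Pn$-probability that the ant enters $A$ and $B$ at two different steps is at most
\[C\,\frac{N_A}{n}\,\frac{N_B}{N_{B^+}}.\]
\end{lemma}

\begin{proof}
Let $W(x)$ be the total weight of the edges at $x$, so that $n\le W(\nest)\le Cn$. If $x\notin\{\nest,\food\}$, the total incoming and outgoing weights at $x$ are at least $1$ and differ by at most $|E|$. So the heaviest incoming edge and the heaviest outgoing edge both have weight at least $cW(x)$.

Take $e\in B$ with $W_e\ge cN_B$. Extend it backwards to $\nest$ along heaviest incoming edges, and forwards to $\food$ along heaviest outgoing edges. The probability that the ant follows exactly this path is the product of the ratios $W_f/W(x)$ over its edges $f$, where $x$ is the tail of $f$. Up to constants, the factors up to $e$ telescope to $W_e/W(\nest)$, and the later ones are bounded below. On this event $\gamma$ is that path, which proves the lower bound in (i).

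Let $g(x,y)$ be the expected number of visits to $y$ before hitting $\food$, starting from $x$, divided by $W(y)$. It is zero if $x$ or $y$ is $\food$. The function $g$ is symmetric, $g(x,y)\le g(y,y)$, and $g(y,y)$ is the effective resistance between $y$ and $\food$. Among the past paths that visit $y$, a proportion at least $c$ continue to $\food$ in the same way. So some path from $y$ to $\food$ has all its weights at least $cW(y)$, and
\[g(x,y)\le g(y,y)\le C/W(y),\qquad g(\nest,y)\le g(\nest,\nest)\le C/n.\]
The expected number of steps from $x$ along $e$ is $g(\nest,x)W_e\le CW_e/n$. This gives the upper bound in (i).

For (ii), let $e$, from $x$ to $x'$, be a step that enters $A$, and let $f$, from $y$ to $y'$, be a step that enters $B$. The expected number of pairs of distinct times at which these two steps are made is
\[W_eW_f\big(g(\nest,x)g(x',y)+g(\nest,y)g(y',x)\big).\]
Both terminals $z$ of $B$ satisfy $W(z)\ge N_{B^+}$, so $g(\cdot,z)\le C/N_{B^+}$. This bounds $g(x',y)$. As $x$ is not an inner vertex of $B$, the function $g(\cdot,x)$ is harmonic at the inner vertices of $B$. By the maximum principle and symmetry, $g(y',x)\le C/N_{B^+}$ too. Summing over $e$ and $f$ concludes the proof.
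\end{proof}

\begin{lemma}\label{lem:urn}
Almost surely, for every block $B$, the sequence
\[\log N_B(n)-\sum_{k=1}^{n-1}\frac{p_B(k)}{N_B(k)}\]
has a finite limit. Consequently, $N_B(n)\ge n^c$ for $n$ large enough, and $N_B(n')\le(1+o(1))(n'/n)^CN_B(n)$ as $n\to\infty$, uniformly in $n'\ge n$.
\end{lemma}

\begin{proof}
Let $I_k=N_B(k+1)-N_B(k)\in\{0,1\}$. We have
\begin{equation}\label{eq:L2}
\sum_k\frac{I_k}{N_B(k)^2}\le\sum_{j\ge1}\frac1{j^2}.
\end{equation}
So the martingale $\sum_k(I_k-p_B(k))/N_B(k)$ is bounded in $L^2$, and converges. Moreover, $\sum_{k<n}I_k/N_B(k)$ is a partial sum of the harmonic series, which differs from $\log N_B(n)$ by a convergent sequence. The two consequences follow from Lemma~\ref{lem:hit}(i).
\end{proof}

\subsection{The process seen from inside a block}\label{sub:inside}

An \emph{excursion} into $A$ starts when the ant enters $A$ and ends at its next visit to a terminal of $A$. It is a \emph{traversal} if its two ends are different. Give an excursion with edges $e_1,\dots,e_k$ and intermediate vertices $x_1,\dots,x_{k-1}$ the mass
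\[\prod_{j=1}^kW_{e_j}\Big/\prod_{j=1}^{k-1}W(x_j).\]
The traversals in a given direction have total mass $\cond_A$. A \emph{random traversal} is one chosen with probability proportional to its mass. The \emph{skeleton} of the walk is obtained by recording only the two ends of each excursion into $A$, and keeping all other steps. The probability of a trajectory is a product over its steps. Hence, given the skeleton, the excursions are independent, and those with different ends are random traversals.

The next lemma is the form in which we use the restriction and reversal properties of~\cite[Section~2.4]{MV}.

\begin{lemma}\label{lem:sigma}
From each traversal of $A$, in either direction, one can extract a crossing $\sigma$ made of edges of this traversal, in such a way that for a random traversal
\[\mathbb P(\sigma\text{ crosses }B)=i^A_B\quad\text{for every block }B\subseteq A.\]
In particular, the mean length of $\sigma$ is $\mu_A$.
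\end{lemma}

\begin{proof}
Mass is invariant under reversal, so we may consider one direction only. We use induction, the case of an edge being trivial. If $A$ is parallel, a random traversal lies in the child $A'$ with probability $\cond_{A'}/\cond_A$, and it is then a random traversal of $A'$. We extract $\sigma$ in that child. If $A$ is a series block with middle vertex $z$, cut the traversal at its first and last visits to $z$. The mass factorises, so the first and last pieces are random traversals of the two children. We concatenate the crossings extracted from them. In both cases the claim follows from~\eqref{eq:current}.
\end{proof}

For $A=G$, the part of the walk after its last visit to $\nest$ is a random traversal. We denote by $\sigma_G$ the path extracted from it.

We now describe the competition between a block $A\neq G$ and the rest of the trace. Consider the simple paths from $\nest$ to $\food$ whose edges outside $A$ belong to the trace. Let $d_0$ be the minimal length of those that do not cross $A$. Let $d_1$ be the minimal number of edges outside $A$ of those that do. These minima may be infinite, but not both. The threshold $\theta_A=d_0-d_1\in[-\infty,\infty]$ is a function of the skeleton.

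Let $\mathcal U_A$ be the event that the ant enters $A$ exactly once, and that this excursion is a traversal. This event is also determined by the skeleton. On $\mathcal U_A$, let $\ell_A$ be the length of a shortest crossing of $A$ in the trace, and let $\sigma_A$ be the crossing given by Lemma~\ref{lem:sigma}. Then $\ell_A\le|\sigma_A|$ and, for every tie-breaking rule,
\begin{equation}\label{eq:threshold}
\ell_A<\theta_A\ \Longrightarrow\ \gamma\text{ crosses }A\ \Longrightarrow\ \ell_A\le\theta_A\ \text{ and }\ |\gamma\cap A|=\ell_A.
\end{equation}
Note also that if $\gamma$ crosses $A$, then either $\mathcal U_A$ holds or the ant enters $A$ at least twice.

\begin{lemma}\label{lem:short}
We have $\En|\gamma|\le\mu_G$. If $A^+$ is parallel, then
\[\En\big[(|\gamma\cap A|-\mu_A)\ind_{\gamma\text{ crosses }A}\big]\le C\,\frac{N_A}{n}\,\frac{N_A}{N_{A^+}}.\]
\end{lemma}

\begin{proof}
The first claim holds because $|\gamma|\le|\sigma_G|$. For the second, Lemma~\ref{lem:hit}(ii) bounds the contribution of the walks that enter $A$ at least twice. It remains to see that $\mathcal U_A$ contributes a non-positive amount. Condition on a skeleton for which $\mathcal U_A$ holds, and use~\eqref{eq:threshold}. If $\theta_A\le\mu_A$, the variable inside the expectation is non-positive. If $\theta_A>\mu_A$, then $\ell_A>\mu_A$ whenever $\gamma$ does not cross $A$. The variable is then always at most $\ell_A-\mu_A\le|\sigma_A|-\mu_A$, which has conditional mean zero.
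\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:first}}\label{sec:main}

\subsection{The defect of a block}

We call $\Delta_B=m_B-r_B$ the \emph{defect} of $B$. We work on the almost sure event of Lemma~\ref{lem:urn}, on which every $N_B$ tends to infinity.

Let $B'$ and $B''$ be the children of $B$, and write $m',r',\Delta'$ and $m'',r'',\Delta''$ for their lengths and defects. If $B$ is a series block, then $m$, $r$ and $\Delta$ are additive. If $B$ is parallel, set $t=N_{B'}/N_B$. Then $N_{B''}/N_B=1-t+1/N_B$, and so
\begin{equation}\label{eq:parallel}
m_B=tm'+(1-t)m''+O(1/N_B),\qquad\frac1{r_B}=\frac t{r'}+\frac{1-t}{r''}+O(1/N_B).
\end{equation}
Subtracting the harmonic mean of $r'$ and $r''$ from their arithmetic mean, we get
\begin{equation}\label{eq:defect}
\Delta_B=t\Delta'+(1-t)\Delta''+\frac{t(1-t)(r'-r'')^2}{tr''+(1-t)r'}+o(1).
\end{equation}

\begin{lemma}\label{lem:defect}
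For every block, $\liminf\Delta_B\ge0$. Assume that $\Delta_B\to0$ along a sequence of times. Then, along this sequence:
\begin{itemize}
\item[{\bf (i)}] if $B$ is a series block, $\Delta'$ and $\Delta''$ tend to zero;
\item[{\bf (ii)}] if $B$ is parallel, $t\Delta'$, $(1-t)\Delta''$ and $t(1-t)(r'-r'')^2$ tend to zero;
\item[{\bf (iii)}] the distance from $m_B$ to $\mathbb Z$ tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
For an edge, $m=r=1$. The first claim follows by induction from additivity and~\eqref{eq:defect}, and it implies (i) and (ii). We prove (iii) by induction too. The series case follows from (i). In the parallel case, we may pass to a subsequence along which $t$ converges, and assume by symmetry that its limit is positive. Then $\Delta'\to0$, so $m'$ approaches $\mathbb Z$. Either $t\to1$, or $\Delta''\to0$ and $r'-r''\to0$. In both cases $m_B-m'\to0$.
\end{proof}

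\subsection{Convergence of the lengths}

\begin{proposition}\label{prop:lengths}
Almost surely, for every block $B$, there is a positive integer $\lambda_B$ such that $m_B(n)\to\lambda_B$ and $r_B(n)\to\lambda_B$.
\end{proposition}

\begin{proof}
We have
\[m_B(n+1)-m_B(n)=\frac{|\gamma\cap B|-m_B(n)}{N_B(n)+1}\,\ind_{\gamma\text{ crosses }B}.\]
These increments tend to zero. By Lemma~\ref{lem:defect}(iii), it is therefore enough to show that $\Delta_B\to0$. We do so by induction, starting from $G$ and going down. If $B^+$ is a series block, we apply Lemma~\ref{lem:defect}(i). So we assume that $B=G$, or that $B^+$ is parallel and $\Delta_{B^+}\to0$.

Let $b(n)=\En[m_B(n+1)-m_B(n)]$. By~\eqref{eq:L2}, $m_B(n)-\sum_{k<n}b(k)$ is a martingale bounded in $L^2$, so it converges. By~\eqref{eq:CS}, $\mu_B\le m_B-\Delta_B/2$. Lemma~\ref{lem:short} thus gives
\[(N_B+1)\,b(n)\le-\frac{p_B\Delta_B}2+C\,\frac{N_B}{n}\,\frac{N_B}{N_{B^+}},\]
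without the last term if $B=G$. By Lemma~\ref{lem:defect}(ii) applied to $B^+$, the ratio $N_B/N_{B^+}$ tends to zero along the times at which $\Delta_B\ge\eta$, for any fixed $\eta>0$. Since $p_B\ge cN_B/n$, we obtain that, for every $\eta>0$ and all $n$ large enough,
\begin{equation}\label{eq:drift}
\Delta_B(n)\ge\eta\quad\Longrightarrow\quad b(n)\le-c\eta/n.
\end{equation}

We first show that $m_B$ converges. If it does not, then it makes infinitely many upcrossings of some interval $[u,v]$, with $u<v$, that contains no integer. By Lemma~\ref{lem:defect}, the defect is bounded below by a positive number at all large times at which $m_B\in[u,v]$. So $b(n)<0$ at those times. Since the martingale converges and the increments of $m_B$ vanish, late upcrossings are impossible. Hence $m_B$ converges, and so does the series $\sum b(n)$.

Now suppose that $\Delta_B(n)\ge2\eta$ for infinitely many $n$. The conductance $\cond_B$ is increasing and homogeneous of degree one in the weights. By the last claim of Lemma~\ref{lem:urn}, there is $\delta>0$ such that $\Delta_B\ge\eta$ throughout $[n,(1+\delta)n]$, for all large such $n$. By~\eqref{eq:drift}, the sum of $b$ over this interval is bounded above by a negative constant. This contradicts the convergence of $\sum b(n)$, and so $\Delta_B\to0$.
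\end{proof}

\subsection{Unstable limits}

An edge has $\lambda_e=1$, and $\lambda$ is additive in series. Let $B$ be parallel. If $\lambda_{B'}=\lambda_{B''}$, then $\lambda_B$ is their common value. Otherwise $t$ converges by~\eqref{eq:parallel}, and its limit is $0$ or $1$ by Lemma~\ref{lem:defect}(ii). In all cases, $\lambda_B\in\{\lambda_{B'},\lambda_{B''}\}$.

Call a block $B$ \emph{deviant} if $B^+$ is parallel and $\lambda_B\ne\lambda_{B^+}$. We have just seen that
\[\eps_n:=\max_{B\text{ deviant}}\frac{N_B(n)}{N_{B^+}(n)}\longrightarrow0,\]
where the maximum of the empty set is zero.

The family $(\lambda_B)$ is random, but it takes finitely many values. We fix one value that has positive probability, and we define the deviant blocks and the events below from this deterministic value. Asymptotic statements are understood to hold almost surely on the event that $(\lambda_B)$ takes this value.

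For a block $B$, let $\mathcal D_B$ be the event that the trace meets $B$, and also meets a deviant block that is edge-disjoint from $B$ or strictly contained in $B$. Use Lemma~\ref{lem:hit}(ii) for the former blocks. For the latter, use Lemma~\ref{lem:hit}(i) and the fact that their number of uses is at most $\eps_nN_B$. This gives
\begin{equation}\label{eq:D}
\Pn(\mathcal D_B)\le C\eps_nN_B/n=o(N_B/n).
\end{equation}

We record two facts, which follow by induction on $A$.
\begin{itemize}
\item[(L1)] A crossing of $A$ that meets no deviant block strictly contained in $A$ has length $\lambda_A$.
\item[(L2)] Let $B\subsetneq A$ be deviant, with no deviant block strictly between $B$ and $A$. A crossing of $A$ that crosses $B$, and meets no other deviant block strictly contained in $A$, has length $\lambda_A-\lambda_{B^+}+\lambda_B$.
\end{itemize}
For $A$ and $B$ as in (L2), Proposition~\ref{prop:lengths} and~\eqref{eq:current} give
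\begin{equation}\label{eq:gain}
i^A_B=\Big(\frac{\lambda_{B^+}}{\lambda_B}+o(1)\Big)\frac{N_B}{N_A}.
\end{equation}

\begin{proposition}\label{prop:height}
Almost surely, $\lambda_B=h(B)$ for every block $B$.
\end{proposition}

\begin{proof}
It is enough to show that no deviant block satisfies $\lambda_B<\lambda_{B^+}$, since $\lambda$ then obeys the same recursion as $h$. Suppose that $B$ is such a block. Let $A$ be the smallest deviant block that strictly contains $B$, or $A=G$ if there is none. We claim that
\begin{equation}\label{eq:invade}
\frac{p_B}{N_B}\ge\Big(\frac{\lambda_{B^+}}{\lambda_B}-o(1)\Big)\frac{p_A}{N_A}.
\end{equation}
As $p_A/N_A\ge c/n$, Lemma~\ref{lem:urn} then gives $\log(N_B/N_A)\to\infty$. This is impossible, because $N_B\le N_A$.

$\bullet$ Assume first that $A=G$. Suppose that $\sigma_G$ crosses $B$ and that $\mathcal D_B$ does not occur. By (L2), $|\sigma_G|<\lambda_G$. By (L1), every simple path from $\nest$ to $\food$ in the trace that does not cross $B$ has length $\lambda_G$. So $\gamma$ crosses $B$. Hence $p_B\ge i^G_B-\Pn(\mathcal D_B)$, and~\eqref{eq:invade} follows from~\eqref{eq:D} and~\eqref{eq:gain}.

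$\bullet$ Assume now that $A$ is deviant, and let $u_n=\Pn(\mathcal U_A,\ \theta_A\ge\lambda_A)$. The ant enters $A$ at least twice with probability $o(N_A/n)$, by Lemma~\ref{lem:hit}(ii). On $\mathcal U_A\setminus\mathcal D_A$ we have $\ell_A=\lambda_A$, by (L1). So~\eqref{eq:threshold} and~\eqref{eq:D} give $p_A\le u_n+o(N_A/n)$. Since $p_A\ge cN_A/n$, this means that
\[u_n\ge(1-o(1))\,p_A.\]
Next, suppose that $\mathcal U_A$ holds, that $\theta_A\ge\lambda_A$, that $\sigma_A$ crosses $B$, and that $\mathcal D_B$ does not occur. By (L2), $\ell_A\le|\sigma_A|<\lambda_A\le\theta_A$. So $\gamma$ crosses $A$, along a crossing shorter than $\lambda_A$. By (L1), this crossing must cross $B$. Conditioning on the skeleton and applying Lemma~\ref{lem:sigma}, we get
\[p_B\ge u_n\,i^A_B-\Pn(\mathcal D_B).\]
Together with~\eqref{eq:D}, \eqref{eq:gain} and $p_A/N_A\ge c/n$, this proves~\eqref{eq:invade}.
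\end{proof}

\subsection{Conclusion}\label{sub:conclusion}

The deviant blocks are now deterministic: they are the children $B$ of parallel blocks with $h(B)>h(B^+)$. A simple path from $\nest$ to $\food$ is a geodesic if and only if it meets none of them. A deviant block is \emph{maximal} if it lies in no other deviant block.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B$ be a maximal deviant block. Suppose that $\gamma$ crosses $B$ and that $\mathcal D_B$ does not occur. Then $\sigma_G$ crosses $B$, for otherwise it would be a geodesic contained in the trace, and hence shorter than $\gamma$. By~\eqref{eq:D} and~\eqref{eq:gain},
\[p_B\le i^G_B+\Pn(\mathcal D_B)=\Big(\frac{h(B^+)}{h(B)}+o(1)\Big)\frac{N_B}n.\]
We have $h(B)\ge h(B^+)+1$. Also $h(B^+)\le L$, because some geodesic crosses $B^+$. Lemma~\ref{lem:urn} thus gives
\begin{equation}\label{eq:rate}
N_B(n)\le n^{h(B^+)/h(B)+o(1)}\le n^{L/(L+1)+o(1)}.
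\end{equation}
Every $\gamma_k$ that is not a geodesic crosses a maximal deviant block, so the theorem follows.
\end{proof}

If $G$ consists of two parallel paths of lengths $L$ and $L+1$, the trace contains only one of them. So $\gamma=\sigma_G$, and the longer path $B$ has $p_B=i^G_B$. The same computation gives $N_B(n)=n^{L/(L+1)+o(1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:first}]
By Theorem~\ref{thm:main}, we only need to consider an edge $e$ that lies on a geodesic. Let $\pi$ be the path obtained by going back from $\food$ to $\nest$, always along the edge by which the ant first reached the current vertex. We use two classical theorems (see~\cite[Chapter~4]{LP}). By the Aldous--Broder theorem, the first-entrance edges of a weighted random walk form a spanning tree whose probability is proportional to the product of its weights. By Kirchhoff's theorem, the path from $\nest$ to $\food$ in this tree uses an edge forwards and backwards with probabilities whose difference is the unit current. Here no simple path uses $e$ backwards, so $\Pn(e\in\pi)=i^G_e$.

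If the trace meets no deviant block, then $\pi$ is a geodesic, and the first-edge rule selects $\gamma=\pi$. Let $\delta_n$ be the maximum of $N_B/N_{B^+}$ over the maximal deviant blocks. None of them contains $e$, so Lemma~\ref{lem:hit}(ii) gives
\begin{equation}\label{eq:pe}
|p_e-i^G_e|\le C\delta_nW_e/n.
\end{equation}
We have $\delta_n\to0$, and $i^G_e=(1+o(1))W_e/n$ by~\eqref{eq:current}. Lemma~\ref{lem:urn} then shows that $W_e(n)=n^{1-o(1)}$, for every edge $e$ on a geodesic. The parent of a maximal deviant block contains such an edge. With~\eqref{eq:rate}, this gives $\delta_n=O(n^{-c})$.

By induction, using~\eqref{eq:parallel} and $N_B\ge n^c$, we deduce that $r_B=h(B)+O(n^{-c})$ for every block $B$ that is not contained in any deviant block. Now~\eqref{eq:current} and~\eqref{eq:pe} give
\[\frac{p_e}{W_e}=\frac1n+O(n^{-1-c}).\]
The remainder is summable, so $\log(W_e(n)/n)$ has a finite limit by Lemma~\ref{lem:urn}.
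\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

We first construct a planar vector field with a trapping annulus. We then build a graph whose mean dynamics is close to this field, and finally show that the ants process can stay in the annulus forever.

\subsection{The vector field}

Let $\Sigma=\{w\in(0,1)^3\colon w_1+w_2+w_3=1\}$, with coordinates $(w_2,w_3)$, and let $\xi$ be an exponential random variable of mean~$1$. A \emph{profile} is a triple $f=(f_1,f_2,f_3)$ of functions of the form
\[f_j(x)=c_j\prod_{k=1}^{k_j}\big(1-e^{-x/\kappa_{jk}}\big),\]
with positive integers $c_j$ and positive reals $\kappa_{jk}$. It defines a vector field on $\Sigma$ by
\begin{equation}\label{eq:field}
F^f_j(w)=\mathbb E\bigg[\frac{f_j(w_j\xi)}{f_1(w_1\xi)+f_2(w_2\xi)+f_3(w_3\xi)}\bigg]-w_j.
\end{equation}

\begin{definition}
A \emph{trap} for a continuous planar vector field $F$ is a compact set $\mathcal K=\{\psi_0\le0,\ \psi_1\le0\}$ in its domain, where $\psi_0$ and $\psi_1$ are polynomials that are both negative at some point, such that $F$ has no zero in $\mathcal K$, and $\nabla\psi_k\cdot F<0$ on $\mathcal K\cap\{\psi_k=0\}$ for $k=0,1$.
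\end{definition}

A trap for $F$ is also a trap for every continuous field that is uniformly close enough to $F$ on~$\mathcal K$.

\begin{lemma}\label{lem:trap}
There is a profile $f$ such that $F^f$ has a trap.
\end{lemma}

\begin{proof}
{\bf A model field.} Set
\[a_1=\tfrac15\log20=0.599\ldots,\qquad a_2=\tfrac83\log\tfrac54=0.595\ldots,\qquad a_3=\tfrac{10}9\log2=0.770\ldots,\]
and, for $y=(y_2,y_3)\in\mathbb R^2$,
\[\Phi(y)=J_0\,y+\begin{pmatrix}\frac12\tanh(0.22\,y_2+0.12\,y_3)\\0\end{pmatrix},\qquad J_0=\begin{pmatrix}a_2-1&-a_3\\a_1&a_1+a_3-1\end{pmatrix}.\]
The Jacobian matrix $J_1$ of $\Phi$ at the origin is obtained by adding $(0.11,\,0.06)$ to the first row of $J_0$. The traces of $J_0$ and $J_1$ lie in $(-0.04,-0.03)$ and $(0.07,0.08)$ respectively, and both determinants lie in $(0.30,0.33)$.

For each $y$ we have $\Phi(y)=((1-s)J_0+sJ_1)y$ for some $s\in[0,1]$. The determinant of this matrix is affine in $s$, hence positive. So the origin is the only zero of $\Phi$. The eigenvalues of $J_0$ have negative real parts and those of $J_1$ have positive real parts. There are thus positive definite quadratic forms $Q_0$ and $Q_1$ with $\nabla Q_0(y)\cdot J_0y=-|y|^2$ and $\nabla Q_1(y)\cdot J_1y=|y|^2$. Since $\tanh$ is bounded, $\mathcal K_0=\{Q_0\le R,\ Q_1\ge\rho\}$ is a trap for $\Phi$ when $R$ is large and $\rho>0$ is small.

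\medskip
{\bf A field on the simplex.} Let $w^*=(\frac14,\frac3{10},\frac9{20})$, let $\eps>0$ be small, and let $d=\lfloor0.06/\eps\rfloor$. Consider
\[\tau_j(w)=\alpha_j/w_j\quad(j=1,2,3),\qquad\tau_4(w)=\alpha_4/w_2,\qquad\varphi_j(w)=e^{-\tau_j(w)}\quad(j=1,\dots,4),\]
where the constants $\alpha_j>0$ are determined by
\[\varphi_1(w^*)=\tfrac1{20},\qquad\varphi_2(w^*)=\tfrac45-\tfrac\eps2,\qquad\varphi_3(w^*)=\tfrac12,\qquad\varphi_4(w^*)=\eps.\]
Define
\[S(w)=\frac{(w_2/w_2^*)^d}{(w_1/w_1^*)^d+(w_2/w_2^*)^d},\qquad
F^\eps(w)=\begin{pmatrix}\varphi_2-\varphi_3+\varphi_4S-w_2\\\varphi_3-\varphi_1-w_3\end{pmatrix}.\]
Then $F^\eps(w^*)=0$. For $j\le3$, the derivative of $\varphi_j$ in $w_j$ is $\varphi_j\log(1/\varphi_j)/w_j$, which equals $a_j+O(\eps)$ at $w^*$. Take $w=w^*+\eps y$, so that $w_1=w_1^*-\eps(y_2+y_3)$. As $\eps\to0$, we have $\varphi_4(w)/\eps\to1$ and
\[d\log\frac{w_2w_1^*}{w_1w_2^*}\to0.06\Big(\frac{10}3y_2+4(y_2+y_3)\Big)=0.44\,y_2+0.24\,y_3,\]
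locally uniformly in $y$. It follows that $\eps^{-1}F^\eps(w^*+\eps y)\to\Phi(y)$ locally uniformly. We fix $\eps$ so small that $\mathcal K=w^*+\eps\mathcal K_0\subset\Sigma$ is a trap for $F^\eps$, and that $\tau_2<\tau_3<\tau_1<\tau_4$ on $\mathcal K$.

\medskip
{\bf Approximation by profiles.} Let $H_{\alpha,\kappa}(x)=(1-e^{-x/\kappa})^{\lceil e^{\alpha/\kappa}\rceil}$. As $\kappa\to0$, this function tends to $\ind_{x>\alpha}$, uniformly on compact subsets of $(0,\infty)\setminus\{\alpha\}$. Consider
\[f_1(x)=\Big(\frac x{w_1^*}\Big)^dH_{\alpha_1,\kappa_3}(x),\qquad
f_2(x)=\Big(\frac x{w_2^*}\Big)^dH_{\alpha_2,\kappa_1}(x)H_{\alpha_4,\kappa_4}(x),\qquad
f_3(x)=\kappa_5H_{\alpha_3,\kappa_2}(x).\]
Let $\kappa_1$ tend to zero, then $\kappa_2$, and so on up to $\kappa_5$. In each successive limit, at most one of the three numbers $f_j(w_j\xi)$ becomes negligible, and it is discarded unless it is the only one left. The three ratios in~\eqref{eq:field} therefore have the following iterated limits.
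\[\begin{array}{c|c|c}
\text{range of }\xi&\text{indices discarded, in order}&\text{limit of the ratios}\\\hline
(0,\tau_2)&2,\ 3&(1,0,0)\\
(\tau_2,\tau_3)&3,\ 1&(0,1,0)\\
(\tau_3,\tau_1)&1,\ 2&(0,0,1)\\
(\tau_1,\tau_4)&2,\ 3&(1,0,0)\\
(\tau_4,\infty)&3&(1-S,S,0)
\end{array}\]
Each limit is uniform on compact sets of pairs $(w,\xi)\in\mathcal K\times(0,\infty)$ that avoid the thresholds $\xi=\tau_j(w)$. Since $\mathbb P(\xi>\tau_j)=\varphi_j$, we can choose $\kappa_5,\dots,\kappa_1$, in this order, so that $F^f$ is as close as we wish to $F^\eps$ on $\mathcal K$.

It remains to turn $f$ into a profile. Replace $x^d$ by $\kappa^d(1-e^{-x/\kappa})^d$ with $\kappa$ large, and the constant prefactors by nearby rationals. This changes $F^f$ arbitrarily little on $\mathcal K$. Finally, multiply the three functions by a common denominator, which does not change $F^f$.
\end{proof}

\subsection{The graph}

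Fix the profile $f$ and the trap $\mathcal K$ of Lemma~\ref{lem:trap}. A \emph{bundle} of size $q$ consists of $q$ edges in parallel. Given an integer $D\geq 1$, let $q_{jk}=\lceil\sqrt{2\kappa_{jk}D}\rceil$. For $i=1,2,3$, let $B_i$ be the series composition of a bundle of size $c_i$ and, for every pair $(j,k)$ with $1\le j\le3$ and $1\le k\le k_j$, of
\begin{itemize}
\item a bundle of size $q_{jk}^2$, which we call \emph{wide}, and a bundle of size $1$, if $j=i$;
\item two bundles of size $q_{jk}$, if $j\ne i$.
\end{itemize}
The three blocks have the same height, which does not depend on $D$. Put them in parallel between $\nest$ and a vertex $z$, and join $z$ to $\food$ by a path of $D$ edges. In the resulting graph $G_D$, every simple path from $\nest$ to $\food$ is a geodesic.

For a vector $x$ of positive edge-weights, let $p_e(x)$ be the probability that an ant walking with these weights and using the uniform rule selects a path containing $e$. This is a continuous function of $x$, invariant under scaling. For $w\in\Sigma$, the \emph{balanced weights} give each bundle of $B_j$ total weight $w_j$, equally split among its edges, and give weight $1$ to the last $D$ edges. Let $P^D_j(w)$ be the probability that the selected path crosses $B_j$ under these weights.

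\begin{lemma}\label{lem:graph}
As $D\to\infty$, we have $P^D_j(w)-w_j\to F^f_j(w)$, uniformly in $w\in\mathcal K$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $f$ and $\mathcal K$ but not on $D$. Let $x$ denote the balanced weights, and run the walk in continuous time, using each incident edge $e$ at rate $x_e$. The total time spent at $z$ is exponential with mean $D$, the resistance between $z$ and $\food$. We write it as $D\xi$. It is determined by the excursions from $z$ into the last $D$ edges. So, given $\xi$, the excursions from $z$ into $B_1\cup B_2\cup B_3$ form a Poisson process of intensity $D\xi\nu$, where $\nu$ is the excursion measure.

Let $Z_e$ be the number of times an excursion uses an edge $e$ of one of the three blocks. By reversibility, $\nu(Z_e)=2x_e$. Every vertex of these blocks is at resistance at most $C$ from $z$. So, from any starting point in them, the expected number of uses of an edge $e'$ before reaching $z$ is at most $Cx_{e'}$. By the Markov property, $\nu(Z_eZ_{e'})\le Cx_ex_{e'}$ for $e\ne e'$, and $\nu(Z_e^2)\le2x_e(1+Cx_e)$. By the Cauchy--Schwarz inequality,
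\[\frac{2x_e}{1+Cx_e}\le\nu(Z_e\ge1)\le2x_e.\]

Fix $\xi$ in a compact subset of $(0,\infty)$. There are $O(\sqrt D)$ edges in the bundles that are not wide, each of weight at least $c/\sqrt D$. They all belong to the trace with probability $1-O(\sqrt De^{-c\xi\sqrt D})$.

An edge of the wide bundle $(j,k)$ has weight $(1+o(1))w_j/(2\kappa_{jk}D)$. The excursions miss it with probability $e^{-w_j\xi/\kappa_{jk}}+o(1)$. For two such edges, the covariance of these events is $O(1/D)$, because $\nu(Z_eZ_{e'})=O(D^{-2})$. The initial piece of the walk, from $\nest$ to $z$, uses a given such edge with probability $O(1/D)$. By Chebyshev's and Markov's inequalities, the proportion of this bundle that belongs to the trace tends in probability to $1-e^{-w_j\xi/\kappa_{jk}}$.

The number of geodesics in the trace that cross $B_i$ is the product, over the bundles of $B_i$, of the number of their edges in the trace. Divided by $\prod_{j,k}q_{jk}^2$, it thus tends in probability to $f_i(w_i\xi)$. The uniform rule picks $B_i$ with probability proportional to this number. All the estimates are uniform in $w\in\mathcal K$, and the lemma follows by integrating over $\xi$.
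\end{proof}

We now fix $D$ so large that $\mathcal K$ is a trap for the field $F^D(w)=P^D(w)-w$. The next lemma will keep the weights almost balanced.

\begin{lemma}\label{lem:balance}
Let $x$ be a vector of positive weights on $G_D$. If $e$ and $e'$ belong to the same bundle and $x_e>x_{e'}$, then $p_e(x)/x_e<p_{e'}(x)/x_{e'}$.
\end{lemma}

\begin{proof}
Merge $e$ and $e'$ into one edge, and condition on the walk in the merged graph. Suppose that it uses the merged edge $k\ge1$ times. Independently, each use is $e$ with probability $t=x_e/(x_e+x_{e'})$ and $e'$ with probability $u=1-t<t$. Let $n_1$ and $n_0$ be the numbers of geodesics in the merged trace that do and do not use the merged edge. If only one of $e$ and $e'$ is in the trace, it is selected with probability $s_1=n_1/(n_1+n_0)$. If both are, each is selected with probability $s_2=n_1/(2n_1+n_0)\ge s_1/2$. The conditional contribution to $p_e/t-p_{e'}/u$ is therefore
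\[s_1(t^{k-1}-u^{k-1})-s_2\,(1-t^k-u^k)\,\frac{t-u}{tu}.\]
It vanishes for $k=1$. For $k\ge2$, we have $t^{k-1}-u^{k-1}\le t-u$ and $1-t^k-u^k\ge2tu$, the latter being strict if $k\ge3$. So the contribution is non-positive. It is negative when $k\ge3$ and $n_1\ge1$, which has positive probability.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Run the ants process on $G_D$ with the uniform rule, and set $x_e(n)=(W_e(n)-1)/n$. The vector $x(n)$ lies in the convex hull $\mathcal P$ of the indicators of geodesics, and
\begin{equation}\label{eq:SA}
x(n+1)=x(n)+\frac{\ind_{\gamma_{n+1}}-x(n)}{n+1}.
\end{equation}
For $x\in\mathcal P$, all bundles of $B_j$ have the same total weight, which we call $w_j(x)$. Given $\eta>0$, let $\Psi$ be the finite family made of the two polynomials $\psi_k(w(x))$ that define $\mathcal K$, and of the functions $x_e-(1+\eta)x_{e'}$ for distinct $e,e'$ in the same bundle. Set
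\[\mathcal K_\eta=\{x\in\mathcal P\colon\psi(x)\le0\text{ for all }\psi\in\Psi\}.\]
This is a compact set of positive vectors.

As $\eta\to0$, the points $x\in\mathcal K_\eta$ become uniformly close to the balanced weights associated with $w(x)$. So the $w$-component of $p(x)-x$ becomes uniformly close to $F^D(w(x))$. We can thus fix $\eta$ such that $p(x)\ne x$ on $\mathcal K_\eta$, and
\begin{equation}\label{eq:inward}
\nabla\psi(x)\cdot(p(x)-x)<0\quad\text{for all }x\in\mathcal K_\eta\text{ with }\psi(x)=0,
\end{equation}
when $\psi$ is one of the first two functions of $\Psi$. For the other functions, the left-hand side equals $x_e(p_e/x_e-p_{e'}/x_{e'})$, so~\eqref{eq:inward} holds by Lemma~\ref{lem:balance}.

When $x(n)\in\mathcal K_\eta$, we have $\En[\ind_{\gamma_{n+1}}]=p(x(n))+o(1)$, uniformly. By compactness, there is $\delta>0$ such that, for all $n$ large enough and all $\psi\in\Psi$,
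\begin{equation}\label{eq:barrier}
x(n)\in\mathcal K_\eta\ \text{ and }\ \psi(x(n))\ge-\delta\quad\Longrightarrow\quad\nabla\psi(x(n))\cdot\En[\ind_{\gamma_{n+1}}-x(n)]<0.
\end{equation}
Decreasing $\delta$ if needed, we may assume that some balanced vector satisfies $\psi<-\delta$ for all $\psi\in\Psi$. At each step, every geodesic is selected with positive probability. Hence, for every large $n_0$, with positive probability $\psi(x(n_0))<-\delta$ for all $\psi\in\Psi$. We condition on this event.

By~\eqref{eq:SA} and Taylor's formula, $\psi(x(n+1))-\psi(x(n))$ is the sum of three terms: the scalar product in~\eqref{eq:barrier} divided by $n+1$, a martingale increment of size $O(1/n)$, and an error $O(1/n^2)$. Take $n_0$ large. By Doob's inequality, with conditional probability at least $1/2$, all the partial sums of the martingale increments after time $n_0$ lie in $[-\delta/8,\delta/8]$, for all $\psi\in\Psi$.

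On this event, $x(n)$ stays in $\mathcal K_\eta$ for all $n\ge n_0$. Indeed, suppose that it first leaves at time $n$, with $\psi(x(n))>0$. Let $k<n$ be the last time with $\psi(x(k))<-\delta$. Then~\eqref{eq:barrier} applies at times $k+1,\dots,n-1$, and so $\psi(x(n))\le-\delta+\delta/4+O(1/n_0)<0$, a contradiction.

Finally, by the strong law of large numbers for martingales, $x(n)-\frac1n\sum_{k<n}\mathbb E_k[\ind_{\gamma_{k+1}}]$ tends to zero almost surely. So, almost surely, a limit $x\in\mathcal K_\eta$ of $x(n)$ must satisfy $p(x)=x$. There is no such point in $\mathcal K_\eta$. Hence, with positive probability, $x(n)$ does not converge, and neither does $(W_e(n)/n)_{e\in E}$.
\end{proof}

\end{document}
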